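# Modules of constant Jordan type without support varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the closure theorem of Carlson, Friedlander and Pevtsova for modules of constant Jordan type over an arbitrary finite group scheme $G$. The proof does not use the cohomology ring of $G$, the space $\Pi(G)$, or the equivalence relation on $\pi$-points. It also removes the hypothesis on the ground field from the statement about Auslander–Reiten components.

## 1. Introduction

Let $G$ be a finite group scheme over a field $k$ of characteristic $p>0$, with group algebra $kG$. All $kG$-modules are finite dimensional. An operator $x$ with $x^p=0$ has a *Jordan type* $\sum_{i=1}^p a_i[i]$, where $a_i$ counts the blocks of size $i$. The type is determined by the ranks of the powers of $x$. We say that $x$ *acts freely* if all its blocks have size $p$.

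A *$\pi$-point* is a flat algebra map $\alpha:L[t]/(t^p)\to LG$, for some field extension $L/k$, that factors through the group algebra of a unipotent abelian subgroup scheme of $G_L$. A module $M$ has *constant Jordan type* if the Jordan type of $\alpha(t)$ on $M_L=L\otimes_kM$ is the same for all $\pi$-points. It is *endotrivial* if $M\otimes M^*\cong k\oplus(\text{projective})$.

**Theorem.** *Let $G$ be any finite group scheme over any field $k$ of characteristic $p$. The class of $kG$-modules of constant Jordan type has the following properties.*

* **(a)** *It is closed under direct sums, duals and the Heller shifts $\Omega^{\pm1}$.*
* **(b)** *It is closed under direct summands.*
* **(c)** *It is closed under tensor products. The type of $M\otimes N$ is the tensor product of the types of $M$ and $N$, with $t$ acting as $t\otimes1+1\otimes t$.*
* **(d)** *It contains every endotrivial module. Such a module has type $[1]+m[p]$ or $[p-1]+m[p]$.*
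* **(e)** *If it contains one module in a component of the stable Auslander–Reiten quiver, it contains every module in that component.*

### Previous proofs

The theorem is due to Carlson, Friedlander and Pevtsova [CFP, 1.8, 3.7, 4.2, 4.3, 5.2, 5.6(1), 8.7]. In (e) they assume that $k$ is perfect or that all modules in the component are absolutely indecomposable.

Their proofs of (b) and (e) rest on four substantial results:

* the identification $\Pi(G)\cong\operatorname{Proj}H^\bullet(G,k)$, with its Quillen stratification [FP1];
* the description of support varieties by one-parameter subgroups [SFB];
* Carlson's connectedness theorem [Ca];
* the theorem that a maximal Jordan type depends only on the equivalence class of the $\pi$-point [FPS].

Their proofs of (c) and (d) use the tensor product theorem of [FPS]. Part (d) also uses the Clebsch–Gordan formulas, and (e) uses base change for almost split sequences [Ka].

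The later work on constant rank [FP2] and on Auslander–Reiten components [Fa] builds on the same foundations. There is an elementary treatment for elementary abelian $p$-groups [Be], where the parameter space is irreducible. I know of no earlier proof for general $G$ that avoids support theory.

### What is new

We use none of those results. Three direct arguments replace them.

1. Sylow's theorem and a lemma on Lie algebras of matrices show that all $\pi$-points are linked to one another (Proposition 2). This gives (b).
2. A determinant over $K[[\lambda]]$ gives (c) and (d) together (Lemma 3).
3. A projective variety that misses a hyperplane is finite. This gives (e), now over every field (Lemma 5).

The use of semicontinuity in (b) and of induced modules in (e) comes from [CFP]. Other borrowed ideas are credited where they occur.

### Standard facts used

Besides basic algebra and projective geometry, we use the following. From now on $K$ is an algebraic closure of $k$.

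**(F1)** A finite dimensional Hopf algebra is self-injective, and is free on both sides over each Hopf subalgebra [Mo, 2.1.3, 3.1.5].

**(F2)** A complete intersection of positive dimension in projective space over $K$ is connected [Ha, Ex. III.5.5].

The remaining facts are needed only for (e).

**(F3)** A finite dimensional commutative local Hopf algebra over $K$ is isomorphic, as an algebra, to $K[T_1,\dots,T_r]/(T_1^{p^{e_1}},\dots,T_r^{p^{e_r}})$ with all $e_i\ge1$ [Wa, 14.4].

**(F4)** (Dade's lemma in two variables [Da].) A finite dimensional $K[u,v]/(u^p,v^p)$-module is free if every nonzero linear combination of $u$ and $v$ acts freely on it.

**(F5)** Each indecomposable nonprojective $kG$-module $M$ has an almost split sequence $0\to\tau M\to E\to M\to0$. Every map to $M$ that is not a split epimorphism lifts to $E$. The neighbours of $M$ in the quiver are summands of the middle terms of the sequences ending in $M$ and in $\tau^{-1}M$ [ARS, Ch. V]. Moreover $\tau M\cong\Omega^2(M\otimes k_\delta)$ for a fixed one-dimensional module $k_\delta$ [ARS, IV.3; FMS, 1.5].

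## 2. Setup and proof of (a)

The group algebras of the unipotent abelian subgroup schemes of $G_K$ are the commutative local Hopf subalgebras of $KG$. The letter $A$ always denotes such a subalgebra. Put
$$J_A=\{x\in A:x^p=0\},\qquad X_A=\{x\in J_A: x\text{ acts freely on }A\},\qquad X=\bigcup_AX_A .$$
By (F1), an element of $J_A$ acts freely on $A$ if and only if it acts freely on $KG$, by left or equivalently by right multiplication. So $\alpha\mapsto\alpha(t)$ identifies the $\pi$-points over $K$ with $X$.

The set $J_A$ is an ideal of $A$. Its subset $X_A$ is defined by $\operatorname{rank}(x^{p-1}\mid A)\ge(\dim A)/p$. Thus $X_A$ is open in a vector space, and is irreducible if it is nonempty.

*It suffices to consider the $\pi$-points in $X$.* Indeed, any $\pi$-point can be extended to an algebraically closed field $L\supseteq K$ without changing Jordan types. The existence of a $\pi$-point over $L$ with a given type on $M_L$ is expressed by finitely many polynomial equations and inequations over $k$. The unknowns are the coordinates of $x$ and of a basis of the subalgebra, and locality is expressed by nilpotence of the augmentation ideal. By the Nullstellensatz, a solution over $L$ gives one over $K$.

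We assume $X\ne\emptyset$, since otherwise the theorem is vacuous.

**Proof of (a).** Direct sums are clear.

The antipode $S$ restricts to an algebra automorphism of each $A$, so it preserves $X$. An element $x$ acts on $M_K^*$ as the transpose of $S(x)$ on $M_K$. So if $M$ has constant type, $M^*$ has the same constant type.

Let $0\to M'\to P\to M\to0$ be exact with $P$ projective. Each $x\in X$ acts freely on $P_K$. By Schanuel's lemma, for $0<i<p$ the multiplicity of $[i]$ on $M_K$ equals that of $[p-i]$ on $M'_K$. The dimensions determine the multiplicities of $[p]$. So $M$ has constant type if and only if $M'$ does. ∎

## 3. Direct summands

We write $\mathbb P(Z)$ for the set of lines in a cone $Z$. A *restricted subalgebra* of a matrix algebra is a subspace closed under commutators and $p$-th powers.

**Lemma 1.** *Let $\mathfrak g\subseteq M_d(K)$ be a restricted subalgebra whose cone $\mathcal N$ of nilpotent elements is nonzero.*

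1. *$\mathbb P(\mathcal N)$ is connected.*
2. *Every automorphism $\sigma$ of the restricted Lie algebra $\mathfrak g$ with $\sigma^p=1$ fixes a nonzero element of $\mathcal N$.*

Part 1 rests on Premet's observation that $\mathcal N$ is a complete intersection (see [Pr, 4.2]), and part 2 uses a commutativity criterion of Chwe [Ch]. We prove what we need of both.

*Proof.* Let $x\in\mathfrak g$, and let $a_1,\dots,a_{r(x)}$ be a basis of the $\mathbb F_p$-span of its eigenvalues. Diagonalize the semisimple part $x_s$ and write $x_s=\sum a_ih_i$. Here the $h_i$ are linearly independent diagonal matrices with entries in $\mathbb F_p$. For large $j$,
$$x^{p^j}=\sum_i a_i^{p^j}h_i .$$
The Moore matrix $(a_i^{p^j})$, taken over $r(x)$ consecutive values of $j$, is invertible because the $a_i$ are $\mathbb F_p$-independent. Hence *every restricted subalgebra containing $x$ contains the $h_i$, and so contains both Jordan components of $x$.*

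(1) Let $n=\dim\mathfrak g$ and $r=\max_x r(x)$. We have just found an $r$-dimensional subspace $\mathfrak t\subseteq\mathfrak g$ of simultaneously diagonalizable matrices. Since $\mathfrak t\cap\mathcal N=0$, we have $r<n$.

Suppose $r=n-1$. Then $\mathfrak g=\mathfrak t\oplus Ky$ for a weight vector $y$, say $[h,y]=\mu(h)y$ for $h\in\mathfrak t$. If $z=h+cy$ is nilpotent, then so is $\operatorname{ad}z$, and $[z,y]=\mu(h)y$ forces $\mu(h)=0$. So $\mathcal N$ lies in the abelian subalgebra $\ker\mu\oplus Ky$. It is therefore a linear subspace.

Suppose $r\le n-2$. The vector of eigenvalues of any $x\in\mathfrak g$ lies in the union $\Lambda$ of the finitely many $r$-dimensional subspaces of $K^d$ defined over $\mathbb F_p$. Let $s_1,\dots,s_d$ be the elementary symmetric polynomials. The forms $s_i^{d!/i}$ have the same degree and no common zero in $\mathbb P^{d-1}$. As $\dim\mathbb P(\Lambda)=r-1$, a general choice of $r$ linear combinations of them has no common zero on $\mathbb P(\Lambda)$.

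Evaluating these combinations at the eigenvalues of $x$ gives $r$ forms on $\mathfrak g$ whose common zero set is exactly $\mathcal N$. The set $\mathbb P(\mathcal N)$ misses $\mathbb P(\mathfrak t)$, so it has codimension at least $r$. It is thus a complete intersection of dimension $n-1-r\ge1$, and (F2) applies.

(2) Suppose $\sigma$ fixes no nonzero element of $\mathcal N$, and put $\mathfrak g_j=\ker(\sigma-1)^j$. We show by induction that $\mathfrak g_j$ is a central restricted subalgebra with $\mathfrak g_j\cap\mathcal N=0$. This gives a contradiction, since $\mathfrak g_p=\mathfrak g$.

The case $j=0$ is trivial. Assume the claim for $j$. Then $\mathfrak h=\mathfrak g_{j+1}=\{x:\sigma x-x\in\mathfrak g_j\}$ is a restricted subalgebra. If $x\in\mathfrak h$ is nilpotent, then $x$ and $\sigma x$ are commuting nilpotent elements. So $\sigma x-x\in\mathfrak g_j\cap\mathcal N=0$, and hence $x=0$. By the first paragraph, every element of $\mathfrak h$ is semisimple.

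If $x,y\in\mathfrak h$ and $[x,y]=cy$, then $(\operatorname{ad}y)^2x=0$. Since $\operatorname{ad}y$ is semisimple, $[x,y]=0$. So the semisimple operator $\operatorname{ad}x$ has no nonzero eigenvalue on $\mathfrak h$, and $\mathfrak h$ is abelian.

The weight decomposition now shows that $[\mathfrak h,\mathfrak g]$ is a complement to the centralizer of $\mathfrak h$. This complement is $\sigma$-stable. It contains no nonzero fixed vector, because all fixed vectors lie in $\mathfrak h$. As $\sigma$ is unipotent, $[\mathfrak h,\mathfrak g]=0$. This completes the induction. ∎

Now let $\mathfrak g=\operatorname{Lie}G_K$ be the space of primitive elements of $KG$. We view it as a matrix algebra through left multiplication on $KG$, and write $\mathcal N$ for its nilpotent cone. Put
$$Y=\{y\in\mathfrak g: y\neq0,\ y^p=0\},\qquad Y'=\{\sigma-1:\sigma\in G(K)\text{ has order }p\}.$$
Each element of $Y\cup Y'$ generates a Hopf subalgebra isomorphic to $K[t]/(t^p)$ as an algebra, and so lies in $X$. For $0\ne z\in\mathcal N$, let $\hat z\in Y$ be the last nonzero term of $z,z^p,z^{p^2},\dots$. It commutes with everything that commutes with $z$.

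**Proposition 2.** *Let $f$ be a function on $X$ that is invariant under conjugation by $G(K)$, constant on each $X_A$, and locally constant on $Y$. Then $f$ is constant.*

*Proof.* Two commuting elements of $Y\cup Y'$ generate a commutative local Hopf subalgebra. So $f$ takes the same value on them.

*Step 1: $f$ is constant on $Y$.* The function $f$ divides $Y$ into finitely many closed level sets $Y_c$, each stable under nonzero scalars. Since $\mathbb P(Y_c)$ is projective, the set
$$\{[z]\in\mathbb P(\mathcal N): z\text{ commutes with some }y\in Y_c\}$$
is closed. It equals $\{[z]:f(\hat z)=c\}$. These nonempty closed sets partition $\mathbb P(\mathcal N)$, so by Lemma 1(1) there is at most one of them.

*Step 2: $f$ is constant on $Y'$.* If $Y'\neq\emptyset$, fix a central element $\sigma_0$ of order $p$ in a Sylow $p$-subgroup of $G(K)$. Every element of order $p$ has a conjugate that commutes with $\sigma_0$.

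*Step 3: if $Y$ and $Y'$ are both nonempty, the two values agree.* By Lemma 1(2), $\sigma_0$ commutes with some nonzero $z\in\mathcal N$, and hence with $\hat z\in Y$.

*Step 4: every nonempty $X_A$ meets $Y\cup Y'$.* Write $A=KC$ with $C\ne1$. The augmentation ideal of $A$ is nilpotent, so $C(K)$ is a $p$-group and $\operatorname{Lie}C\subseteq\mathcal N$. If $C(K)\neq1$, then $A$ meets $Y'$. Otherwise $C$ is connected and nontrivial, so there is a nonzero $z\in\operatorname{Lie}C$, and $\hat z\in A\cap Y$. ∎

**Proof of (b).** Let $M\oplus N$ have constant Jordan type, and fix $j$. The ranks of $x^j$ on $M_K$ and on $N_K$ are lower semicontinuous functions of $x\in X$ with constant sum. So both are locally constant. They are therefore constant on each irreducible set $X_A$, and they are invariant under conjugation. Apply Proposition 2. ∎

## 4. Tensor products and endotrivial modules

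The next lemma is a form of the perturbation theorem of [FPS, §1]. We prove it with one determinant.

**Lemma 3.** *Let $B$ be a finite dimensional commutative local $K$-algebra with maximal ideal $\mathfrak n$. Fix an ideal $I$, a finite dimensional $B$-module $V$ and an integer $j\ge1$. Call $z\in I$ maximal if the rank of $z^j$ on $V$ is as large as possible for an element of $I$. If $z$ is maximal, so is every element of $z+\mathfrak nI$.*

*Proof.* By iteration it suffices to treat $z+by$ with $b\in\mathfrak n$ and $y\in I$. Let $\rho$ be the rank of $z^j$, and let $Q$ be the cokernel of $(z+\lambda y)^j$ on $V[[\lambda]]$.

By maximality, the minors of size $\rho+1$ of this operator vanish at every $\lambda\in K$, so they are zero. Some minor of size $\rho$ is a unit in $K[[\lambda]]$. Hence $Q$ is free over $K[[\lambda]]$ of rank $q=\dim V-\rho$.

The element $b$ acts nilpotently on $Q$, so $\det(\lambda-b\mid Q)=\lambda^q$. By the Smith normal form, $\dim_K Q/(\lambda-b)Q=q$. On the other hand, substituting $b$ for $\lambda$ identifies $V[[\lambda]]/(\lambda-b)V[[\lambda]]$ with $V$. Hence
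$$Q/(\lambda-b)Q\cong V/(z+by)^jV .$$
So $(z+by)^j$ has rank $\rho$. ∎

**Proposition 4.** *Let $x\in X$. Suppose that either*

1. *$M$ and $N$ have constant Jordan type, or*
2. *$x$ has type $[1]+m[p]$ on $M_K\otimes N_K$.*

*Then $x$ and $x\otimes1+1\otimes x$ have the same Jordan type on $M_K\otimes N_K$.*

*Proof.* Let $x\in X_A$, put $J=J_A$, and let $\mathfrak m$ be the maximal ideal of $A$. Fix $j$. We apply Lemma 3 to
$$B=A\otimes A,\qquad I=J\otimes A+A\otimes J,\qquad V=M_K\otimes N_K .$$

The element $x$ acts on $V$ through its coproduct $\Delta(x)$. The difference $w=\Delta(x)-x\otimes1-1\otimes x$ lies in $\mathfrak m\otimes\mathfrak m$ by the counit axiom, and $w^p=0$. The $p$-th power map on $\mathfrak m\otimes\mathfrak m$ is the tensor square of the $p$-th power map on $\mathfrak m$. The latter is semilinear over the perfect field $K$ and has kernel $J$. Hence
$$w\in J\otimes\mathfrak m+\mathfrak m\otimes J\subseteq\mathfrak nI .$$
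By Lemma 3, it suffices to show that one of $\Delta(x)$ and $x\otimes1+1\otimes x$ is maximal.

In case 1, note that $I=J\otimes1+1\otimes J+\mathfrak nI$. By Lemma 3, some $u\otimes1+1\otimes v$ with $u,v\in J$ is maximal. The pairs $(u,v)$ with this property form a nonempty open subset of $J\times J$, which must meet $X_A\times X_A$. By hypothesis, the operators $u\otimes1+1\otimes v$ with $u,v\in X_A$ are all similar. So $x\otimes1+1\otimes x$ is maximal.

In case 2, every $z\in I$ satisfies $z^p=0$. Among such operators on a space of dimension $mp+1$, the type $[1]+m[p]$ maximizes the rank of every power. So $\Delta(x)$ is maximal. ∎

Case 1 proves **(c)**.

**Proof of (d).** Let $M$ be endotrivial and let $x\in X$. Let $U$ and $U'$ be the restrictions of $M_K$ and $M_K^*$ along $x$ to $K[t]/(t^p)$, with $t$ primitive. Case 2 of Proposition 4 gives $U\otimes U'\cong[1]\oplus(\text{free})$.

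So $U\otimes-$ is a self-equivalence of the stable category of $K[t]/(t^p)$. It sends $[1]$ to $U$, so the stable endomorphism ring of $U$ is $K$. The stable endomorphism ring of $[i]$ is $K[t]/(t^i,t^{p-i})$. Hence $U$ has exactly one nonfree block, of size $1$ or $p-1$. The dimension of $M$ then determines the type of $U$, independently of $x$. ∎

## 5. Auslander–Reiten components

Call a closed cone $Z\subseteq KG$ *large* if $\dim Z\ge2$ and $Z\setminus\{0\}\subseteq X$.

**Lemma 5.**

1. *If there is no large cone, every module has constant Jordan type.*
2. *Suppose there is a large cone $Z$. Let $x\in X\cap FG$, where $k\subseteq F\subseteq K$ and $F/k$ is finite. For $1\le j\le p$, regard $P=FG/FGx^j$ as a $kG$-module. Then some $y\in X$ acts freely on $K\otimes_kP$.*

*Proof.* (1) Write $A$ as in (F3). If $r\geq2$, put $t_i=T_i^{p^{e_i-1}}$. Then $A$ is free over its subalgebra $K[t_1,t_2]/(t_1^p,t_2^p)$. A linear change of variables shows that every nonzero element of $Kt_1+Kt_2$ acts freely on this subalgebra. So this plane would be a large cone.

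Thus each $A\neq K$ has the form $K[T]/(T^{p^e})$, and $X_A$ consists of the unit multiples of $T^{p^{e-1}}$. These have the same Jordan type on any module. Also $Y\cup\{0\}$ is not large, so it is a finite union of lines. The Jordan type of any module is therefore locally constant on $Y$. Apply Proposition 2.

(2) Let $W=K\otimes_kFG$, a free left $KG$-module. Let $\theta$ be the endomorphism of $W$ given by right multiplication by $x$ on the factor $FG$. Then $K\otimes_kP=W/\theta^jW$. Right multiplication by $x$ makes $FG$ free over $F[t]/(t^p)$, hence over $k[t]/(t^p)$. So $\theta$ acts freely on $W$.

For $y\in Z$, the operators $y$ and $\theta$ commute and have zero $p$-th power. Consider the closed set
$$\Sigma=\{[y:c]\in\mathbb P(KG\oplus K):\ y\in Z,\ \ y+c\theta\text{ does not act freely on }W\}.$$
It misses the hyperplane $c=0$, because $Z\setminus\{0\}\subseteq X$ and $W$ is free over $KG$. So $\Sigma$ is finite. It also misses the point $[0:1]$.

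Since $Z$ contains infinitely many lines, we can choose $0\neq y\in Z$ such that no point $[ay:c]$ lies in $\Sigma$. By (F4), $W$ is free over $K[u,v]/(u^p,v^p)$, where $u$ acts as $y$ and $v$ as $\theta$. Hence $y$ acts freely on $W/\theta^jW$. ∎

**Proof of (e).** By Lemma 5(1), we may assume that there is a large cone. By (a), (c) and (F5), both $\tau$ and $\tau^{-1}$ preserve constant Jordan type. Let
$$0\to\tau M\to E\to M\to0$$
be almost split, with $M$ of constant Jordan type. By (b) and (F5), it suffices to prove that $E$ has constant Jordan type. We show that the type of each $x\in X$ on $E_K$ is the sum of its types on $(\tau M)_K$ and $M_K$.

If $M$ has type $m[p]$, the sequence splits on restriction along $x$, and we are done. Otherwise no $y\in X$ acts freely on $M_K$. Choose a finite extension $F/k$ with $x\in FG$, fix $1\le j\le p$, and put $P=FG/FGx^j$.

By Lemma 5(2), $M$ is not a direct summand of the $kG$-module $P$. So every map $P\to M$ lifts to $E$, and $\operatorname{Hom}_{kG}(P,-)$ is exact on our sequence. For any $kG$-module $N$ we have $\operatorname{Hom}_k(F,N)\cong N_F$ as $FG$-modules. Hence
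$$\operatorname{Hom}_{kG}(P,N)\cong\operatorname{Hom}_{FG}(P,N_F)\cong\ker(x^j\mid N_F).$$
Thus $\dim\ker x^j$ is additive on the sequence for every $j$, and so is the Jordan type of $x$. ∎

This completes the proof of the theorem.

**Remark.** There is a converse to (d) in [CFP, 5.6(2)]: a module $M$ of type $[1]+m[p]$ or $[p-1]+m[p]$ at every $\pi$-point is endotrivial. Given the theorem, this is equivalent to the known fact that $\pi$-points detect projectivity [FP1], which we have not used.

Indeed, such an $M$ has constant type by counting dimensions. By (a) and (c), $M\otimes M^*$ has type $[1]+m'[p]$. Since $p\nmid\dim M$, the trace splits, so $M\otimes M^*\cong k\oplus P$ with $P$ free at every $\pi$-point. Detection makes $P$ projective. In the other direction, applying the converse to $k\oplus P$ yields detection.
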